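\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\e}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\medskip\noindent{\it Proof}\,: }
\newcommand{\step}[1]{\smallskip{\bf Step #1.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Unique Continuation from Zeros of Finite Order\\
for Stochastic Parabolic Equations}
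\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that multiplicative noise excludes zeros of high order. If a
stochastic parabolic equation has continuous leading coefficients and its
noise spans the cubic jets, then almost surely every zero of finite order of
a solution, at any point and any time, is simple or double. Finitely many
Brownian motions suffice, and quadratic jets do not. For H\"older
coefficients and quartic jets, the double zeros are isolated and
nondegenerate. We also show that noise yields strong unique continuation
when the leading coefficients are only measurable.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. 60H15, 35B60, 35B05.

\medskip
\noindent{\bf Key Words}. strong unique continuation, stochastic parabolic
equations, vanishing order, nodal sets, small ball estimate.

\section{Introduction}

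Fix $T>0$, a domain $G\subset\R^n$ and an exponent $q>n+2$, and write
$Q=(0,T)\times G$. Let $A$ be a measurable symmetric matrix function on $Q$.
For every $G'\Subset G$, suppose that $A$ is bounded and uniformly positive
definite on $(0,T)\times G'$, and that
\begin{equation}\label{coef}
a\in L^q((0,T)\times G';\R^n),\quad b\in L^{q/2}((0,T)\times G'),\quad
c=(c_i)\in L^\infty(0,T;W^{1,\infty}(G';\ell^2)).
\end{equation}
All these coefficients are deterministic. Let $W_1,W_2,\dots$ be independent
$\mathbb F$-Brownian motions on a complete filtered probability space
$(\Omega,\mathcal F,\mathbb F,\Pb)$. We study the equation
\begin{equation}\label{eq}
dy-\dv(A\nabla y)\,dt=(a\cdot\nabla y+by)\,dt+y\sum_i c_i\,dW_i
\qquad\hbox{in }Q.
\end{equation}
The sum may be finite.

\begin{definition}
A solution to \eqref{eq} is an adapted process with paths in
$C([0,T];L^2_{loc}(G))\cap L^2(0,T;H^1_{loc}(G))$ which satisfies \eqref{eq}
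when tested against functions in $C_0^\infty(G)$. It is a Dirichlet solution
if, in addition, $G$ is bounded and Lipschitz, the assumptions above hold
with $G'=G$, and the paths lie in $C([0,T];L^2(G))\cap L^2(0,T;H_0^1(G))$.
\end{definition}

A general solution is subject to no boundary condition, and may be driven by
arbitrary adapted boundary data. Every solution has a locally H\"older
continuous version in $Q$ (Lemma \ref{path}), which we always use.

The strong unique continuation property (SUCP) says that a nontrivial
solution has no zero of infinite order. Its study goes back to Carleman
\cite{Car}. For deterministic parabolic equations it holds when $A$ is
Lipschitz (see \cite{EF,EFV,KT}). That theory has two limits. First, for
$n\ge3$, even weak unique continuation fails for H\"older continuous $A$
\cite{Pl,Mi,Ma}. Second, infinite order cannot be replaced by any finite
order, as caloric polynomials show. Accordingly, nodal sets can be very
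singular, and one estimates their size and structure \cite{HL,HJ,HKM}.

For stochastic parabolic equations, unique continuation was established by
Zhang \cite{Zh}, with quantitative versions in \cite{LY,LYZZ}. Liao and L\"u
\cite{LL1} proved the first SUCP. They assume $A\in C^{1,2}$ and show that
$y\equiv0$ if
$\mathbb E\int_0^T\!\int_{B_r(x_0)}y^2\,dxdt=O(r^N)$ for every $N$; see also
\cite{LL2}. They ask about nonsmooth coefficients, and name nodal sets among
their motivations. In these works the noise is a perturbation to be
absorbed. For wave equations, it was found in \cite{LL3} that noise can
give unique continuation across characteristic surfaces. Here we show that
noise removes both limits of the parabolic theory.

\begin{definition}
The order of $y$ at $(t,x)\in Q$ is
$$
\ord(t,x)=\limsup_{r\to0}\frac{\log\sup_{B_r(x)}|y(t,\cdot)|}{\log r}
\in[0,\infty].
$$
A zero is multiple if its order is at least $2$. It is nondegenerate if, as
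$(\sigma,\zeta)\to0$ with $\sigma\le0$,
$$
y(t+\sigma,x+\zeta)=\tfrac12H\zeta\cdot\zeta+\sigma\tr(A(t,x)H)
+o(|\zeta|^2+|\sigma|)
$$
for a symmetric matrix $H$ with $\det H\ne0$ and $\tr(A(t,x)H)\neq0$.
\end{definition}

\begin{definition}\label{exc}
A function $\phi$ on $G$ is excited if there is a constant $C_\phi$ with the
following property. For each interval $I\subset(0,T)$ there are a
probability density $\psi$ and a function $h\in L^2(0,T;\ell^2)$, both
vanishing outside $I$, such that
$$
\sum_ih_i(t)c_i(t,x)=\psi(t)\phi(x),\qquad |h|_{L^2}\le C_\phi/|I|.
$$
\end{definition}

If $c$ does not depend on time, the excited functions are the sums
$\sum\xi_ic_i$ with $\xi\in\ell^2$. Let $\cP_k$ be the space of polynomials
on $\R^n$ of degree at most $k$. We use the following conditions.

\begin{itemize}
\item[(J$_k$)] For each $x\in G$ there are excited functions, of class
$C^{k+1}$ near $x$, whose Taylor polynomials of degree $k$ at $x$ form a
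basis of $\cP_k$.
\item[(S)] Finitely many excited functions separate the points of $G$.
\item[(B)] Each ball in $G$ contains the support of a nonzero nonnegative
excited function.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{th1}
Let $A$ be continuous in $Q$, assume {\rm(J$_3$)}, and let $y$ be a solution
to \eqref{eq}. Then, almost surely,
$$
\ord(t,x)\in\{0,1,2,\infty\}\qquad\hbox{for all }(t,x)\in Q.
$$
If $A$ is locally H\"older continuous and {\rm(J$_4$)} holds, then almost
surely every zero of order $2$ is nondegenerate and is isolated among the
multiple zeros in $Q$.
\end{theorem}

The second result excludes infinite order. It needs no regularity of $A$.

\begin{theorem}\label{th2}
Let $y$ be a solution to \eqref{eq}.

{\rm(i)} Assume {\rm(B)}. Almost surely, for every $t\in(0,T)$, either
$y(t,\cdot)\equiv0$ in $G$, or $\ord(t,x)\le n+2$ for all $x\in G$.

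{\rm(ii)} Assume {\rm(S)}, and let $y$ be a Dirichlet solution. Almost
surely on $\{y(0)\ne0\}$, we have $\ord(t,x)<\infty$ for all $(t,x)\in Q$.
\end{theorem}

\begin{corollary}\label{cor}
Let $A$ be continuous, assume {\rm(J$_3$)}, and suppose that one of the
following holds:

{\rm(a)} condition {\rm(B)};

{\rm(b)} condition {\rm(S)}, and $y$ is a Dirichlet solution;

{\rm(c)} $A$ is locally Lipschitz, $a$ and $b$ are locally bounded, and
$c\in L^\infty(0,T;W^{3,\infty}_{loc}(G;\ell^2))$.

\noindent Then, almost surely, for all $(t,x)\in Q$ and $\e>0$,
$$
\sup_{B_r(x)}|y(t,\cdot)|=O(r^{2+\e})\quad\Longrightarrow\quad
y(t,\cdot)\equiv0\ \hbox{ in }G.
$$
If also $A$ is locally H\"older continuous and {\rm(J$_4$)} holds, then
almost surely each compact subset of
$\{t\in(0,T):y(t,\cdot)\not\equiv0\}\times G$ contains only finitely many
multiple zeros, all nondegenerate.
\end{corollary}

When $y(t,\cdot)\in C^{1,\alpha}$, a zero of order one has nonzero gradient.
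In that case the nodal sets are $C^1$ hypersurfaces at all these times,
apart from a discrete set of Morse singularities in space-time. Both the
bound $2$ and the degree $3$ are optimal.

\begin{proposition}\label{sharp}
{\rm(i)} Let $A$ be continuous. In the Dirichlet setting, there is a smooth
initial datum whose solution has a multiple zero with positive probability.

{\rm(ii)} In every dimension there is an equation with $A=\mathrm{Id}$ and
polynomial coefficients, satisfying {\rm(J$_2$)}, which for each $m\geq1$
has a solution with a zero of order $m$ with positive probability.
\end{proposition}

\begin{remark}\rm
The conditions on the noise are stable under adding independent noise, and
the amplitudes may be arbitrarily small. Here are three examples.

1. If the $c_i$ are the monomials of degree at most $4$, then (J$_4$) and
(S) hold. Condition (S) alone needs only $n$ Brownian motions.

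2. For noise with spatial covariance $(1-\Delta)^{-s}$ on $\R^n$,
$s>n/2+1$, all test functions are excited. So (B) and (J$_4$) hold.

3. One Brownian motion, as in \cite{LL1}, suffices if $c$ depends on time.
Let $F_j=\bigcup_{i\in\mathbb Z}[i2^{-j},i2^{-j}+4^{-j})$, $j\ge1$. The sets
$F_{j'}$ with $j'>j$ cover at most half of each component of $F_j$. Let
$E_\nu$ be the union of the sets $F_j\setminus\bigcup_{j'>j}F_{j'}$ over
$j\equiv2^{\nu-1}\pmod{2^\nu}$. The $E_\nu$ are disjoint, and
$|E_\nu\cap I|\ge|I|^2/C_\nu$ for intervals $I\subset(0,T)$. Hence
$c(t,x)=\sum_\nu1_{E_\nu}(t)\phi_\nu(x)$ excites every member of any given
bounded sequence $(\phi_\nu)$ in $W^{1,\infty}(G)$.
\end{remark}

\begin{remark}\rm
The mean square hypothesis of \cite{LL1}, together with the Borel--Cantelli
lemma and H\"older continuity, gives $\ord(t,x_0)=\infty$ for all $t$. So
Theorem \ref{th2} yields the SUCP of \cite{LL1} for measurable $A$. On the
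other hand, \cite{LL1} allows adapted lower order coefficients, and
Theorem \ref{th1} cannot allow them. Indeed, let $M=\sum\int c_i\,dW_i$ be
smooth in $x$, and let $u$ be any caloric polynomial. Then $e^Mu$ solves
\eqref{eq} with $A=\mathrm{Id}$, $a=-2\nabla M$ and
$b=\frac12|c|^2+|\nabla M|^2-\Delta M$.
\end{remark}

The proofs use no Carleman estimate. We split off from the noise a Gaussian
vector $g$ attached to a very short time interval, and compare two outcomes
which differ only in $g$. The boundary data may react to $g$ in any
measurable way. Within a time $\tau$, however, they change the solution in
the interior by only $e^{-1/(C\tau)}$. Near a zero of finite order, a cubic
variation of the noise creates Taylor coefficients of lower degree, whose
size is a power of $\tau$. With $\tau$ of order $1/|\log r|$, this gives a
small ball estimate strong enough to be summed over all cylinders of radius
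$r$.

Several ideas here are borrowed. Varying a few couplings is the idea behind
Wegner's estimate \cite{We}, and randomness was used to prove discrete
unique continuation in \cite{DS}. The covering argument is that of
Bulinskaya's lemma \cite{Bu}. The growth and approximation lemmas follow the
methods of \cite{Si,Han}. Deterministic genericity theorems for zeros, in
which one perturbs the operator or the solution, are in \cite{Uh,Da}. The
recent counterexample \cite{HuL} to null controllability is related in
spirit, since there a distant control cannot defeat the noise.

Section \ref{S2} contains the pathwise estimates, and Section \ref{S3} the
small ball estimate. Theorem \ref{th1} is proved in Section \ref{S4}, and
Theorem \ref{th2} and Corollary \ref{cor} in Section \ref{S5}. Section
\ref{S6} treats optimality.

\section{Pathwise estimates for stochastic parabolic equations}\label{S2}

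We write $X=(t,x)$ and $Q_r(X)=(t-r^2,t]\times B_r(x)$. When the center is
clear, $|u|_r$ stands for $\sup_{Q_r(X)}|u|$. Put
$M(t,x)=\sum_i\int_0^tc_i(s,x)\,dW_i(s)$ and
\begin{align*}
\cL_Mu={}&u_t-\dv(A\nabla u+uA\nabla M)-(a+A\nabla M)\cdot\nabla u\\
&-\big[b-\tfrac12|c|^2+(a+A\nabla M)\cdot\nabla M\big]u.
\end{align*}
If $U$ is Lipschitz in $x$ and $U_t\in L^2_tL^\infty_x$, a direct
calculation gives
\begin{equation}\label{gauge}
\cL_M(e^Uu)=e^U(\cL_{M+U}u+U_tu).
\end{equation}

We use the following results of Aronson and Serrin \cite{AS} and Aronson
\cite{Ar}. They hold for uniformly parabolic operators in divergence form
with bounded measurable leading coefficients, first order coefficients in
$L^q$ and zero order coefficient in $L^{q/2}$. The constants depend only on
$n,q,T$, the ellipticity and these norms.

\begin{itemize}
\item[(F1)] Weak solutions of the equation, and of its adjoint, satisfy the
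scale invariant interior H\"older estimate, Harnack's inequality and the
comparison principle.
\item[(F2)] On the whole space, with compactly supported lower order
coefficients, there is a fundamental solution $\Gamma(t,x;s,z)$. It solves
the adjoint equation in $(s,z)$, it represents solutions by Duhamel's
formula, and for $0<t-s\le T$,
$$
C_0^{-1}(t-s)^{-\frac n2}e^{-\frac{C_0|x-z|^2}{t-s}}\le\Gamma(t,x;s,z)
\le C_0(t-s)^{-\frac n2}e^{-\frac{|x-z|^2}{C_0(t-s)}}.
$$
\end{itemize}

\begin{lemma}\label{path}
Almost surely, $M$ and $y$ are locally H\"older continuous in $Q$,
$\nabla M\in L^q_{loc}$, and $v=e^{-M}y$ is a weak solution of $\cL_Mv=0$.
For Dirichlet solutions, $\nabla M\in L^q(Q)$ and $v$ solves the Dirichlet
problem with $v(0)=y(0)$.
\end{lemma}

\pf The Burkholder inequality and Kolmogorov's criterion give
$M\in C^{1/3}([0,T];W^{1,q}(G'))$ for $G'\Subset G$, and for $G'=G$ in the
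Dirichlet case. Since $q>n$, $M$ is H\"older continuous. Let $y^\e$ be a
mollification of $y$ in $x$. Apply It\^o's formula to $e^{-M}y^\e$ for fixed
$x$, and integrate against a test function. The stochastic integrands
$e^{-M}[(c_iy)^\e-c_iy^\e]$ tend to zero. The other terms converge because
$y\in L^{2(n+2)/n}_{loc}$, which also gives $y\nabla M\in L^2_{loc}$. The
limit is the equation $\cL_Mv=0$, and (F1) applies to it. \eop

We now localize. Fix $D\le1$ and boxes
$$
\cQ=[t_*-2D^2,t_*+2D^2]\times\overline{B_{2D}(x_*)}\subset Q,\qquad
\cQ'=(t_*-D^2,t_*+D^2)\times B_D(x_*).
$$
For $K\in\mathbb N$, let $\Omega_K$ be the event on which Lemma \ref{path}
holds and
$$
|y|_{C^{1/K}(\cQ)}+|M|_{C^{1/K}(\cQ)}+|\nabla M|_{L^q(\cQ)}\le K.
$$
The union of the $\Omega_K$ has probability one. Countably many boxes
$\cQ'$, as small as we wish, cover $Q$. For an outcome in $\Omega_K$, let
$\cL$ be $\cL_M$ in $\cQ$ and the heat operator outside $\cQ$, and let
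$\Gamma$ be its fundamental solution. Unless we say otherwise, constants may
depend on $\cQ$, $K$ and fixed parameters, but not on the outcome in
$\Omega_K$, the point $X\in\cQ'$ or the scales.

\begin{lemma}\label{loc}
There is $C_1>0$ with the following property. Let $\tau\le T$, and let $u$
be continuous on $[s,s+\tau]\times\overline{B_R(x)}$ and satisfy $\cL u=0$
inside. Then
$$
|u|\le C\sup_{B_R(x)}|u(s,\cdot)|+Ce^{-R^2/(C_1\tau)}\sup|u|
\qquad\hbox{in }[s,s+\tau]\times B_{R/2}(x).
$$
\end{lemma}

\pf Take a continuous $\chi$, $0\le\chi\le1$, equal to $0$ in
$B_{3R/4}(x)$ and to $1$ outside $B_R(x)$. Let $u_0,u_1$ solve the Cauchy
problems for $\cL$ with data $1,\chi$ at time $s$. By (F2),
$C^{-1}\le u_0\le C$, and $u_1\le Ce^{-R^2/(C_1\tau)}$ in $B_{R/2}(x)$. Also
$u_1\ge C^{-1}$ on $\partial B_R(x)$, since $\chi=1$ on a half space through
each point of this sphere. Now compare $\pm u$ with
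$C\sup|u(s,\cdot)|\,u_0+C\sup|u|\,u_1$. \eop

\begin{lemma}\label{slice}
Fix an outcome in $\Omega_K$ and $X\in\cQ'$. Suppose that for some
$\kappa,\gamma>0$ we have $\sup_{Q_r(Y)}|y|\ge\kappa r^\gamma$ for all small
$r$ and all $Y$ near $X$. Then $\ord(X)\le\gamma$.
\end{lemma}

\pf Apply Lemma \ref{loc} to $v$ with $s=t$, $R=r$ and $\tau=(r/\log r)^2$.
Since $Q_{\sqrt\tau}(t+\tau,x)\subset[t,t+\tau]\times B_{r/2}(x)$ for small
$r$, we get
$$
\kappa\,(r/|\log r|)^\gamma\le C\sup_{B_r(x)}|y(t,\cdot)|
+Ce^{-(\log r)^2/C_1}.
$$
The last term is smaller than every power of $r$. \eop

In the rest of this section $A$ is continuous. A function is called
$A(X)$-caloric if it solves the equation $u_t=\dv(A(X)\nabla u)$, whose
coefficients are frozen at $X$.

\begin{lemma}\label{freeze}
{\rm(i)} There is a function $\omega(R)$, tending to $0$ with $R$, such that
for each bounded solution of $\cL u=0$ in $Q_R(X)$, $R\le D$, there is an
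$A(X)$-caloric $u_0$ with $|u-u_0|_{R/2}\le\omega(R)|u|_R$. If $A$ is
H\"older continuous, one may take $\omega(R)=CR^\alpha$ for some $\alpha>0$.

{\rm(ii)} As $\rho\to0$, the difference between
$\rho^n\Gamma(t+\rho^2\sigma,x+\rho\zeta;t-\rho^2,x+\rho\zeta')$ and the
$A(X)$-caloric kernel from $(-1,\zeta')$ to $(\sigma,\zeta)$ tends to zero.
The convergence is uniform over outcomes in $\Omega_K$, $X\in\cQ'$,
$(\sigma,\zeta)\in Q_{1/2}(0)$ and bounded $\zeta'$.
\end{lemma}

\pf (i) Rescale so that $R=1$ and $|u|_1=1$. The oscillation of $A$ and the
norms of the lower order coefficients are then at most
$\omega_0=\operatorname{osc}_{Q_R(X)}A+CR^{1-(n+2)/q}$. Let $u_0$ be
$A(X)$-caloric in $Q_{3/4}$ and equal to $u$ on the parabolic boundary. Then
$|u_0|\le1$. The Caccioppoli inequality for $u$ and the energy estimate for
$u-u_0$ give $|u-u_0|_{L^2}\le C\omega_0$. Both functions have bounded
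H\"older norms in $Q_{1/2}$, so interpolation gives
$|u-u_0|_{1/2}\le C\omega_0^{\alpha'}$ for some $\alpha'>0$.

(ii) Take any sequence with $\rho\to0$ along which $A(X)$ converges. By (F1)
and (F2), the rescaled kernels are equicontinuous on the sets in question.
The rescaled leading coefficients converge locally uniformly, and the other
coefficients tend to zero in $L^q$ and $L^{q/2}$. By the energy estimate,
the solutions of the Cauchy problems with a fixed datum in $C_0^\infty$
converge weakly to the solution of the limit problem. This identifies every
limit of the kernels. \eop

\begin{lemma}\label{grow}
Let $l\ge0$ be an integer and $0<\eta<1/2$. For each sufficiently small
$\theta>0$ there is $R_0>0$ with the following property. Let $u$ be a
bounded solution of $\cL u=0$ in $Q_R(X)$, $R\le R_0$, such that
\begin{equation}\label{crit}
|u|_{\theta R}>\theta^{l+1-\eta}|u|_R.
\end{equation}
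Then
\begin{equation}\label{pers}
\sup_{B_{\theta^2R}(x)}|u(t,\cdot)|\ge\theta^{l+\eta}|u|_{\theta R}.
\end{equation}
Consequently \eqref{crit} also holds with $\theta R$ in place of $R$, and
$|u|_r\ge C^{-1}(r/R)^{l+\eta}|u|_{\theta R}$ for all $r\le\theta R$.
\end{lemma}

\pf Choose $R_0$ so that $\omega\le\theta^{2l+2}$ on $(0,R_0]$. Rescale so
that $X=0$, $R=1$ and $|u|_1=1$. Let $P$ be the Taylor polynomial, of
parabolic degree $l$, of the function $u_0$ in Lemma \ref{freeze}. It is
caloric, and
$$
|u-P|_r\le Cr^{l+1}+\theta^{2l+2}\qquad(r\le1/4),
$$
with $C$ independent of $\theta$. By \eqref{crit},
$|P|_\theta\ge\frac12|u|_\theta$ for small $\theta$. A caloric polynomial is
determined by its values at time $0$. So equivalence of norms and scaling
give $\sup_{B_{\theta^2}}|P(0,\cdot)|\ge C^{-1}\theta^l|P|_\theta$. Hence
$$
\sup_{B_{\theta^2}}|u(0,\cdot)|\ge C^{-1}\theta^l|u|_\theta-C\theta^{2l+2}
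\ge(C^{-1}\theta^l-C\theta^{l+1+\eta})|u|_\theta
\ge\theta^{l+\eta}|u|_\theta.
$$
The remaining assertions follow by iteration. \eop

Apply Lemma \ref{grow} to $v$ at the radii $\theta^jR_0$. Either
\eqref{crit} holds at one of them, or it fails at all of them. Thus, for
each $l$, $\eta$ and $X\in\cQ'$, one of the following holds.
\begin{itemize}
\item[(I)] $\ord(X)\le l+\eta$, and
$|v|_r\ge C^{-1}(r/R)^{l+\eta}|v|_R>0$ for $r\le R\le R_1$, where $R_1>0$
depends on $X$ and the outcome.
\item[(II)] $|v|_r\le C(r/R)^{l+1-\eta}|v|_R$ for $r\le R\le R_0$, and hence
$\ord(X)\ge l+1-\eta$.
\end{itemize}
In particular, $\ord(X)$ is an integer or $\infty$. If $\ord(X)=m<\infty$,
then (I) holds with $l=m$. If $\ord(X)\ge m\ge1$, then (II) holds with
$l=m-1$.

\section{Small ball estimate for stochastic parabolic equations}\label{S3}

Passing to the law of $(W,y)$, we may assume that $\Omega$ is a Polish
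space. Fix linearly independent excited functions $\phi_1,\dots,\phi_N$ and
an interval $I\subset(0,T)$ with left endpoint $s$. Let $h^j,\psi_j$ be as
in Definition \ref{exc}. The $h^j$ are linearly independent, since
$\int h^j\cdot c\,dt=\phi_j$. Let $\Lambda$ be their Gram matrix, and define
$$
g=\Lambda^{-1}\Big(\int_Ih^j\cdot dW\Big)_{j\le N},\qquad
U_\xi(t,x)=\sum_j\xi_j\phi_j(x)\int_0^t\psi_j,\qquad
Z=\big(y(s,\cdot),\,M-U_g\big).
$$
The vector $g$ is centered Gaussian with covariance $\Lambda^{-1}$, and it
is independent of $Z$. Indeed,
$$
\mathbb E\Big[M(t,x)\int_Ih^j\cdot dW\Big]=\phi_j(x)\int_0^t\psi_j,
$$
so $M-U_g$ is uncorrelated with $g$. The increments of $M-U_g$ after time
$s$ and the vector $g$ are jointly Gaussian and independent of
$\mathcal F_s$, while $y(s,\cdot)$ and $M|_{[0,s]}$ are
$\mathcal F_s$-measurable.

When two outcomes are compared, primes refer to the second one.

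\begin{lemma}\label{vol}
Let $E$ be an event. Suppose that to each value of $Z$ on $E$ there
correspond subspaces $\{0\}=F_0\subset F_1\subset\dots\subset F_J$ of
$\R^N$, of fixed dimensions, with the following property. Any two outcomes
in $E$ with this value of $Z$ and with $g'-g\in F_i$ satisfy
$|g'-g|\le\e_i$. Then
$$
\Pb(E)\le\prod_{i=1}^J\big(C\e_i/|I|\big)^{\dim F_i-\dim F_{i-1}}.
$$
\end{lemma}

\pf By Lusin's theorem we may assume that $E$ is compact and that $(Z,g)$ is
continuous on $E$. Its image is then compact. By independence, it suffices
to bound the Gaussian measure of each section $S\subset\R^N$ of the image.
The part of $S$ in a coset of $F_i$ has diameter at most $\e_i$, and so does
its projection onto $F_i\ominus F_{i-1}$. By Fubini's theorem and induction,
the part of $S$ in a coset of $F_J$ has Lebesgue measure at most
$\prod(2\e_i)^{\dim F_i-\dim F_{i-1}}$. The conditional density of $g$ on
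such a coset is at most
$\|\Lambda\|^{\dim F_J/2}\le(C/|I|)^{\dim F_J}$. \eop

\begin{lemma}\label{comp}
Let $X\in\cQ'$, $t-D^2\le s<t$ and $I\subset(s,t)$. Take two outcomes in
$\Omega_K$ with the same $Z$. Put $\xi=g'-g$ and
\begin{equation}\label{w}
w(Y)=\sum_j\xi_j\int_I\psi_j(\sigma)\int_{B_D(x)}\Gamma(Y;\sigma,z)\,
\phi_j(z)\,e^{-M(\sigma,z)}y'(\sigma,z)\,dz\,d\sigma,
\end{equation}
where $\Gamma$ belongs to the first outcome and vanishes when $\sigma$ is
later than $Y$. Then
$$
|w|\le C|y'-y|+C(1+|\xi|)\,e^{-D^2/(C_1(t-s))}
\qquad\hbox{in }[s,t]\times B_{D/2}(x).
$$
\end{lemma}

\pf We have $M'=M+U_\xi$, so $e^{-M}y'=e^{U_\xi}v'$. By \eqref{gauge},
$\cL(e^{-M}y')=(\partial_tU_\xi)e^{-M}y'$ in $\cQ$. Therefore
$e^{-M}(y'-y)-w$ solves the homogeneous equation in $(s,t)\times B_D(x)$. It
vanishes at time $s$. It is bounded by $C(1+|\xi|)$, by (F2) and because the
$\psi_j$ are probability densities. Apply Lemma \ref{loc}. \eop

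\begin{remark}\rm
Lemma \ref{comp} uses nothing about the boundary values of $y$ and $y'$
except their size. Adaptedness is used only in the independence of $g$ and
$Z$.
\end{remark}

Now let $A$ be continuous, and fix an integer $m\ge2$. Put $k=3$ if $m\ge3$,
and $k=4$ if $m=2$. Assume (J$_k$), and let $\phi_1,\dots,\phi_N$ be the
corresponding functions at $x_*$. Take $D$ so small that they are $C^{k+1}$
on $\overline{B_{2D}(x_*)}$, and that their Taylor polynomials form a basis
of $\cP_k$ at each point of this ball. For small $r>0$, define $\rho$ by
\begin{equation}\label{rho}
e^{-D^2/(C_1\rho^2)}=r^{m+2}.
\end{equation}
Thus $\rho^2$ is a constant multiple of $1/|\log r|$. We denote by
$\|\cdot\|$ a fixed norm on polynomials.

For $X\in\cQ'$ and $\delta>0$, let $E_\delta(X,r)$ be the set of outcomes in
$\Omega_K$ with the following property. There are $\lambda\ge\rho^{m+1}$ and
an $A(X)$-caloric polynomial $P$, parabolically homogeneous of degree $m$,
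with $\|P(0,\cdot)\|=1$, such that
\begin{equation}\label{near}
|y(t-\rho^2,x+\rho\zeta)-\lambda P(-1,\zeta)|
\le\delta\lambda(1+|\zeta|)^{m+1}\qquad\hbox{for }|\zeta|\le D/\rho.
\end{equation}

\begin{proposition}\label{ball}
For each $\eta\in(0,1)$ there is $\delta>0$ such that, for all small $r$,
all $X\in\cQ'$, all $\e\ge r^{m+1}$ and every deterministic function $\Phi$
on $Q_r(X)$,
$$
\Pb\big(E_\delta(X,r)\cap\{|y-\Phi|_r\le\e\}\big)\le r^{-\eta}\times
\begin{cases}
(\e r^{3-m})(\e r^{1-m})^n,&m\ge3,\\[2pt]
\e\,(\e r^{-1})^n(\e r^{-2})^{n(n+1)/2},&m=2.
\end{cases}
$$
\end{proposition}

\pf We take $s=t-\rho^2$ and $I=(s,s+\rho^{j_0})$, where the large constant
$j_0$ is fixed in Step 2. Condition \eqref{near} depends only on $Z$. For
each value of $Z$ on $E_\delta(X,r)$, choose one admissible pair
$(\lambda,P)$.

\step1 For $\pi\in\cP_k$, let $u_\pi$ be the $A(X)$-caloric polynomial with
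$u_\pi(-1,\cdot)=\pi P(-1,\cdot)$. We construct nested subspaces
$F^l\subset\cP_k$. If $m\ge3$, they are indexed by $l=m-3,m-1$ and have
dimensions $1,n+1$. If $m=2$, they are indexed by $l=0,1,2$ and have
dimensions $\dim\cP_l$. They will satisfy
\begin{equation}\label{jet}
\|T_lu_\pi(0,\cdot)\|\ge C^{-1}\|\pi\|\qquad\hbox{for }\pi\in F^l,
\end{equation}
where $T_l$ takes the Taylor polynomial of degree $l$ at the origin.

The pairs $(A(X),P(0,\cdot))$ range over a relatively compact set. Subspaces
which work for one pair work for nearby pairs. So it suffices to arrange,
for each pair in the closure, that $T_lu_\pi(0,\cdot)\ne0$ for
$0\ne\pi\in F^l$. After a linear change of variables, $A(X)=\mathrm{Id}$.

Let $m\ge3$, and put $P_0=P(0,\cdot)$, a nonzero form of degree $m$. Since
$e^\Delta\zeta_j=(\zeta_j+2\partial_j)e^\Delta$ on polynomials,
$$
u_\pi(0,\cdot)=\pi(\zeta+2\nabla)P_0.
$$
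Let $V$ be the orthogonal complement of $\{f:\partial_fP_0=0\}$. Then $P_0$
depends only on the component of $\zeta$ in $V$. Choose $e\in V$ with
$P_0(e)\ne0$. Then $\partial_e^mP_0\neq0$, and so $\partial_e^3P_0\ne0$. Let
$F^{m-1}$ consist of the polynomials
$$
\pi=\mu\,(e\cdot\zeta)^3+f\cdot\zeta+(f'\cdot\zeta)(e\cdot\zeta)^2,
\qquad\mu\in\R,\ f\in V,\ f'\in V^\perp,
$$
and let $F^{m-3}$ be spanned by $(e\cdot\zeta)^3$. The part of degree $m-3$
of $u_\pi(0,\cdot)$ is $8\mu\,\partial_e^3P_0$. If $\mu=0$, the part of
degree $m-1$ is $2\partial_fP_0+4(f'\cdot\zeta)\partial_e^2P_0$. Its first
term is independent of the $V^\perp$ variables, and its second term is odd
in them. It therefore vanishes only if $f=f'=0$. This settles the case
$m\geq3$.

Let $m=2$, and put $F^l=P(-1,\cdot)\,\cP_l\subset\cP_4$. Take
$\pi=\pi_1P(-1,\cdot)$ with $\pi_1\in\cP_l$. The derivatives of order at
most $l$ of $u_\pi(0,\cdot)$ at $0$ are the integrals of
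$\pi_1P(-1,\cdot)^2e^{-|\zeta|^2/4}$ against Hermite polynomials, which span
$\cP_l$. If they all vanish, then
$\int\pi_1^2P(-1,\cdot)^2e^{-|\zeta|^2/4}d\zeta=0$. Hence $\pi_1=0$.

\step2 We identify $\xi\in\R^N$ with the Taylor polynomial $\pi\in\cP_k$ of
$\zeta\mapsto\sum\xi_j\phi_j(x+\rho\zeta)$ at $0$. This is a linear
isomorphism, and
\begin{equation}\label{xi}
|\xi|\le C\rho^{-k}\|\pi\|,\qquad
\Big|\sum_j\xi_j\phi_j(x+\rho\zeta)-\pi(\zeta)\Big|
\le C\rho\|\pi\||\zeta|^{k+1}\quad(|\zeta|\le D/\rho).
\end{equation}
Take two outcomes in $E_\delta(X,r)$ with the same $Z$, and let $w$ be given
by \eqref{w}. Let $Y\in Q_{\rho/2}(X)$ and $\sigma\in I$. By (F1), (F2) and
the definition of $\Omega_K$, the product
$\Gamma(Y;\sigma,z)e^{-M(\sigma,z)}y'(\sigma,z)$ differs from its value at
$\sigma=s$ by at most $C\rho^{-n-2}|I|^\alpha$, for some $\alpha>0$. Fix
$j_0\ge3$ with $j_0\alpha\ge m+n+k+4$. Since $y'(s,\cdot)=y(s,\cdot)$ and
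$\lambda\ge\rho^{m+1}$, we obtain
$$
w(Y)=\int_{B_D(x)}\Gamma(Y;s,z)\sum_j\xi_j\phi_j(z)\,e^{-M(s,z)}y(s,z)\,dz
+O(\rho\lambda\|\pi\|).
$$
Substitute $z=x+\rho\zeta'$ and insert \eqref{near} and \eqref{xi}. Use
Lemma \ref{freeze}(ii) and the H\"older continuity of $M$ for bounded
$\zeta'$, and the Gaussian upper bound for the tails. This gives
\begin{equation}\label{resp}
\big|\lambda^{-1}e^{M(X)}w(t+\rho^2\sigma,x+\rho\zeta)
-u_\pi(\sigma,\zeta)\big|\le(C\delta+o(1))\|\pi\|\qquad\hbox{in }Q_{1/2}(0),
\end{equation}
where $o(1)$ tends to zero uniformly as $r\to0$.

\step3 Put $\eta'=\eta/(3N)$, and suppose that $0\ne\pi\in F^l$. We have
$|u_\pi|_{1/2}\le C_2\|\pi\|$. By \eqref{jet},
$$
|u_\pi|_{\theta/2}\ge(C^{-1}\theta^l-C\theta^{l+1})\|\pi\|
\ge4C_2\theta^{l+1-\eta'}\|\pi\|
$$
for small $\theta$. Fix such a $\theta$, admissible in Lemma \ref{grow} for
$\eta'$ and each of our values of $l$. Then take $\delta$ and $r$ so small
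that the right side of \eqref{resp} is at most
$C_2\theta^{l+1-\eta'}\|\pi\|$.

The function $w$ solves $\cL w=0$ in $Q_{\rho/2}(X)$. By these choices, it
satisfies \eqref{crit} with $R=\rho/2$ and exponent $\eta'$, and
$|w|_{\theta\rho/2}\ge C^{-1}\lambda\|\pi\|$. Lemma \ref{grow} and
\eqref{xi} yield
$$
|w|_r\ge C^{-1}\lambda\|\pi\|r^{l+\eta'}
\ge C^{-1}\rho^{m+1+k}r^{l+\eta'}|\xi|.
$$
If both outcomes satisfy $|y-\Phi|_r\le\e$, then Lemma \ref{comp} and
\eqref{rho} give
$$
|w|_r\le C\e+C(1+|\xi|)r^{m+2}.
$$
Here $l\le m$, and every power of $1/\rho$ is $r^{-o(1)}$. So the term
containing $|\xi|$ can be absorbed, and $|\xi|\le\e r^{-l-2\eta'}$ for small
$r$. Finally, apply Lemma \ref{vol} to the subspaces $F^l$, noting that
$C/|I|\le r^{-\eta'}$. \eop

\section{Proof of Theorem \ref{th1}}\label{S4}

It suffices to work in $\cQ'$ and on $\Omega_K$, with $D$ as in Section
\ref{S3}. Let
$$
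\mathcal G_r=(r^2\mathbb Z\times n^{-1/2}r\mathbb Z^n)\cap\cQ'.
$$
This grid has at most $Cr^{-n-2}$ points. Given $X_0=(t_0,x_0)\in\cQ'$ and a
small $r$, choose $X_r=(t,x)\in\mathcal G_r$ with $t_0-r^2<t\le t_0$ and
$|x-x_0|<r$. Then $Q_r(X_r)\subset Q_{2r}(X_0)$.

\step1 Fix an outcome and a point $X_0$ of finite order $m\ge1$. In this
step, constants may depend on both. Put
$$
v_\rho(\sigma,\zeta)=v(t_0+\rho^2\sigma,x_0+\rho\zeta)/|v|_\rho,
$$
where the norm is centered at $X_0$. We use (I) with $l=m$ and (II) with
$l=m-1$, both with $\eta=1/4$. They give $|v|_\rho\ge C^{-1}\rho^{m+1/4}$
and, at points which correspond to points of $\cQ$,
\begin{equation}\label{blow}
|v_\rho|_R\le CR^{m+1/4}\ \ (R\ge1),\qquad
|v_\rho|_R\le CR^{m-1/4}\ \ (R\le1).
\end{equation}
By (F1) and Lemma \ref{freeze}(i), each sequence $\rho\to0$ has a
subsequence along which $v_\rho$ converges locally uniformly in
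$(-\infty,0]\times\R^n$. The limit is $A(X_0)$-caloric, and its norm on
$Q_1(0)$ is $1$. By \eqref{blow} and Liouville's theorem, it is a nonzero
homogeneous caloric polynomial of degree $m$.

Let $m\ge2$ and $\delta>0$. We claim that the outcome belongs to
$E_\delta(X_r,r)$ for all small $r$. If not, take a sequence of exceptional
$r\to0$, define $\rho$ by \eqref{rho}, and pass to a subsequence as above.
We have $r/\rho\to0$, $A(X_r)\to A(X_0)$ and $y=e^Mv$. So \eqref{near} holds
for bounded $\zeta$ far along the sequence, with $\lambda$ a fixed multiple
of $|v|_\rho$. For large $\zeta$ it follows from \eqref{blow}. Moreover
$\lambda\ge\rho^{m+1}$. This contradiction proves the claim.

\step2 Let $m\ge3$ and $\eta=1/(4n+6)$, and take $\delta$ from Proposition
\ref{ball}. Suppose that $\cQ'$ contains a point of order $m$. By Step 1 and
(II), for every small $r$ there is $X\in\mathcal G_r$ such that
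$E_\delta(X,r)$ occurs and $\sup_{Q_r(X)}|y|\le r^{m-2\eta}$. By Proposition
\ref{ball} with $\Phi=0$, the probability of this is at most
$$
Cr^{-n-2}\,r^{-\eta}\,r^{3-2\eta}\,r^{n(1-2\eta)}=Cr^{1/2}.
$$
By Fatou's lemma along $r=2^{-j}$, almost surely there is no point of order
$m$. Finite orders are integers, so the first assertion is proved.

\step3 From now on, $A$ is H\"older continuous and (J$_4$) holds. Let
$\alpha$ be as in Lemma \ref{freeze}(i). Fix $\beta>0$ smaller than
$\alpha/3$, $1/2$, $1/K$ and the H\"older exponent of $A$. Let $X_0\in\cQ'$
be any multiple zero. By (II),
\begin{equation}\label{two}
|v|_R\le CR^{2-\beta}\qquad(R\le R_0),
\end{equation}
with deterministic $C$ and $R_0$.

Put $R_j=\theta^jR_0$. Starting from $P_0=0$, we define $A(X_0)$-caloric
polynomials $P_j$ of parabolic degree at most $2$, and we put
$e_j=|v-P_j|_{R_j}$. Lemma \ref{freeze}(i) gives a caloric $u_0$ with
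$|v-u_0|_{R_j/2}\le CR_j^{2+2\beta}$. Let $P_{j+1}-P_j$ be the Taylor
polynomial of $u_0-P_j$ at $X_0$ of parabolic degree $2$. Then
$$
e_{j+1}\le C\theta^3e_j+CR_j^{2+2\beta},
$$
with $C$ independent of $\theta$. For a small fixed $\theta$ it follows that
$e_j\le CR_j^{2+\beta}$. So the $P_j$ converge to a polynomial $P$ with
$|v-P|_R\le CR^{2+\beta}$. By \eqref{two}, $P$ has no terms of degree less
than $2$ at $X_0$. Multiplying by $e^M$, we find a symmetric matrix $H$,
$|H|\le C$, such that
\begin{equation}\label{exp}
\sup_{(\sigma,z)\in Q_R(X_0)}\Big|y(\sigma,z)
-\tfrac12H(z-x_0)\cdot(z-x_0)-(\sigma-t_0)\tr(A(X_0)H)\Big|\le CR^{2+\beta}.
\end{equation}

\step4 Suppose that $X_0$ has order $2$ and that
$\det H\cdot\tr(A(X_0)H)=0$. Write $X_r=X=(t,x)$ and $n'=n(n+1)/2$. The
matrix $H$ is within $Cr^\beta$ of the cone
$$
\mathcal D_X=\{\tilde H=\tilde H^\top:\det\tilde H\cdot\tr(A(X)\tilde H)=0\},
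$$
which has dimension $n'-1$. Fix nets of mesh $r^{2+\beta}$ in $[t,t+r^2]$,
of mesh $r^{1+\beta}$ in $B_r(x)$, and of mesh $r^\beta$ in the relevant
bounded part of $\mathcal D_X$. For $\tilde t,\tilde x,\tilde H$ in these
nets, put
$$
\Phi(\sigma,z)=\tfrac12\tilde H(z-\tilde x)\cdot(z-\tilde x)
+(\sigma-\tilde t)\tr(A(X)\tilde H).
$$
There are at most $Cr^{-\beta(n+n')}$ such functions. By \eqref{exp}, one of
them satisfies $\sup_{Q_r(X)}|y-\Phi|\le Cr^{2+\beta}$. By Step 1,
$E_\delta(X,r)$ occurs for small $r$. Apply Proposition \ref{ball} with
$m=2$ and $\eta=\beta/2$, and sum over $X$ and $\Phi$. The total probability
is at most
$$
Cr^{-n-2}\,r^{-\beta(n+n')}\,r^{-\beta/2}\,r^{n+2+\beta(1+n+n')}
=Cr^{\beta/2}.
$$
By Fatou's lemma, almost surely all zeros of order $2$ are nondegenerate.

\step5 Let $X_0$ be a nondegenerate zero, with matrix $H$. Suppose that
multiple zeros $X_i=(t_i,x_i)\ne X_0$ converge to $X_0$, and put
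$r_i=|x_i-x_0|+|t_i-t_0|^{1/2}$. The cylinders $Q_{2r_i}(X_0)$ and
$Q_{2r_i}(X_i)$ contain a common cylinder of radius $r_i$. On it, the two
polynomials given by \eqref{exp} differ by $O(r_i^{2+\beta})$. Hence at
$X_i$ their values differ by $O(r_i^{2+\beta})$ and their gradients by
$O(r_i^{1+\beta})$. The polynomial of $X_i$ vanishes at $X_i$, together with
its gradient. Since $\det H\neq0$, we get $|x_i-x_0|=O(r_i^{1+\beta})$.
Since $\tr(A(X_0)H)\ne0$, we then get $|t_i-t_0|=O(r_i^{2+\beta})$. This
contradicts the definition of $r_i$. \eop

\section{Proof of Theorem \ref{th2} and Corollary \ref{cor}}\label{S5}

In the proof of Theorem \ref{th2}, $A$ is only measurable.

\medskip\noindent{\it Proof of Theorem \ref{th2}}\,(i):

\step1 Fix $\cQ$, $K$ and $\gamma>n+2$. Choose $\kappa\in(0,1/2)$ so small
that $\vartheta=2C_0C_1\kappa^2$ satisfies $\gamma(1-\vartheta)>n+2$. Let
$J\times B\subset\cQ'$ be the product of an open interval and a ball, and
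let $\delta>0$. Define
$$
E=\Omega_K\cap\{|y|\ge\delta\hbox{ in }J\times B\},\qquad
\mathcal O=\Big\{(t,x)\in\cQ':t\in J,\ \sup_{z\in B}|z-x|<\kappa D\Big\}.
$$
We claim that, almost surely on $E$, $\ord\le\gamma$ in $\mathcal O$.

Let $X$ lie in a fixed compact subset of $\mathcal O$. For small $r$, define
$\tau$ by $e^{-D^2/(C_1\tau)}=r^\gamma$. Use the construction of Section
\ref{S3} with $N=1$, $s=t-\tau$ and $I=(s,s+\tau/2)\subset J$, where
$\phi_1\ge0$ is a nonzero excited function supported in $B$. Take two
outcomes in $E\cap\{|y(X)|\le r^\gamma\}$ with the same $Z$. The function
$y'$ has constant sign in $J\times B$, so the integrand in \eqref{w} does
not change sign. By (F2),
$$
|w(X)|\ge C^{-1}|\xi|e^{-2C_0\kappa^2D^2/\tau}
=C^{-1}|\xi|r^{\gamma\vartheta}.
$$
Lemma \ref{comp} gives $|w(X)|\le C(1+|\xi|)r^\gamma$. Hence
$|\xi|\le Cr^{\gamma(1-\vartheta)}$ for small $r$. By Lemma \ref{vol},
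$$
\Pb\big(E\cap\{|y(X)|\le r^\gamma\}\big)\le C|\log r|\,r^{\gamma(1-\vartheta)}.
$$
This is summable over $r=2^{-j}$ and the points of $\mathcal G_r$ in the
compact set. By the Borel--Cantelli lemma, almost surely on $E$ we have
$|y|>r^\gamma$ at all these points for large $j$. Every cylinder of radius
$2r$ in $\cQ'$ contains a point of $\mathcal G_r$. The claim now follows
from Lemma \ref{slice}.

\step2 Outside one null set, the claim holds for all rational choices of
$\cQ,K,\gamma,J,B,\delta$. Fix an outcome outside this set and a time $t$.
Let $x\in G$ belong to the support of $y(t,\cdot)$. Choose $\cQ$ with
$(t,x)\in\cQ'$, choose $K$ such that the outcome is in $\Omega_K$, and take
a rational $\gamma>n+2$. These choices determine $\kappa$. There are points
arbitrarily close to $x$ at which $y(t,\cdot)\neq0$. So we can choose
$J\ni t$, $B\subset B_{\kappa D/2}(x)$ and $\delta$ such that $E$ occurs.
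Then $\mathcal O$ is a neighborhood of $(t,x)$, and $\ord\le\gamma$ there.

It follows that the support of $y(t,\cdot)$ is open as well as closed in
$G$, and that $\ord(t,\cdot)\le n+2$ on it. Since $G$ is connected, (i) is
proved. \eop

\noindent{\it Proof of Theorem \ref{th2}}\,(ii): Let
$\phi=(\phi_1,\dots,\phi_N)$ consist of linearly independent excited
functions which separate points. Use the construction of Section \ref{S3}
with $s=0$ and $I=(0,\tau)$, where $1/\tau$ is a large integer.

\step1 Put $\tilde M=M-U_g$. For $\xi\in\mathbb C^N$, let $u^\xi$ solve
$$
\cL_{\tilde M}u^\xi=(\partial_tU_\xi)u^\xi\ \hbox{ in }Q,\qquad
u^\xi=0\ \hbox{ on }\partial G,\qquad u^\xi(0)=y(0).
$$
This family depends only on $Z$. By \eqref{gauge} and uniqueness,
$y=e^{\tilde M}u^g$. The potential is linear in $\xi$, and its norm in
$L^1(0,T;L^\infty(G))$ is at most $C|\xi|$. So the Picard series shows that
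$\xi\mapsto u^\xi$ is entire with values in $C([0,T];L^2(G))$. For $t>\tau$
the potential vanishes. By the interior estimates, $u^\xi(X)$ is then entire
in $\xi$ and continuous in $(\xi,X)$, together with its $\xi$-derivatives.
Let $\mathcal O_\tau$ be the open set of those $X\in(\tau,T)\times G$ for
which $\xi\mapsto u^\xi(X)$ is not identically zero.

Fix the value of $Z$. Near any point of $\R^N\times\mathcal O_\tau$, some
directional derivative of $u^\xi(X)$ in $\xi$, of some order $j\geq0$, is
bounded away from zero. Recall that $|f^{(j)}|\ge1$ on an interval, with
$j\ge1$, implies $|\{|f|\le\e\}|\le C_j\e^{1/j}$ (see \cite{CCW}). Hence,
for each compact subset of $\R^N\times\mathcal O_\tau$, there is $\alpha>0$
such that $|u^\xi(X)|^{-\alpha}$ is integrable over it.

The vector $g$ has a density and is independent of $Z$. By Fubini's theorem,
almost surely each point of $\mathcal O_\tau$ has a neighborhood on which
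$|y|^{-\alpha}$ is integrable for some $\alpha>0$. For cylinders in this
neighborhood, $\sup_{Q_r(Y)}|y|\ge\kappa r^{(n+2)/\alpha}$ with some
$\kappa>0$. By Lemma \ref{slice}, almost surely $\ord<\infty$ in every
$\mathcal O_\tau$.

\step2 Fix an outcome with $y(0)\ne0$, and $X\in Q$. It remains to show that
$X\in\mathcal O_\tau$ for small $\tau$. The value at $X$ of the solution to
the Dirichlet problem for $\cL_M$ with initial datum $f$ equals
$\int_G\Gamma_Xf\,dz$, for some $\Gamma_X\in L^2(G)$. By (F1), this value is
positive whenever $f\ge0$ and $f\neq0$. So $\Gamma_X>0$ almost everywhere.

For real $\xi$, \eqref{gauge} gives $u^{g+\xi}=e^{U_{g+\xi}}v^\xi$, where
$v^\xi$ solves the Dirichlet problem for $\cL_{M+U_\xi}$ with initial datum
$y(0)$. As $\tau\to0$, $\nabla U_\xi\to\nabla(\xi\cdot\phi)$ in $L^q(Q)$. By
the energy estimate and (F1), $v^\xi(X)$ converges to the value at $X$ of
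the corresponding solution for $\cL_{M+\xi\cdot\phi}$. By \eqref{gauge},
this value is
$$
e^{-\xi\cdot\phi(x)}\int_G\Gamma_X(z)\,e^{\xi\cdot\phi(z)}\,y(0,z)\,dz.
$$
The integral is the Laplace transform of the image of the measure
$\Gamma_Xy(0)\,dz$ under the bounded injective map $\phi$. This image is not
zero, so the integral is nonzero for some $\xi$. For this $\xi$ and small
$\tau$, we have $u^{g+\xi}(X)\ne0$. \eop

\noindent{\it Proof of Corollary \ref{cor}}\,: In view of Theorem \ref{th1},
we first have to exclude infinite order at times when
$y(t,\cdot)\not\equiv0$. In cases (a) and (b) this is Theorem \ref{th2}.
(In case (b), $y\equiv0$ if $y(0)=0$.)

In case (c), $M\in C([0,T];C^2_{loc}(G))$, so that locally
$|v_t-\dv(A\nabla v)|\le C(|v|+|\nabla v|)$. We use
\cite[Theorem 1]{EFV}: if such an inequality holds in $Q_{2R}(X)$ with
Lipschitz $A$, and $v(t,\cdot)=O(|\cdot-x|^N)$ for all $N$, then
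$v(t,\cdot)=0$ in $B_R(x)$. By (II), it applies whenever $\ord(X)=\infty$.
Connectedness of $G$ then gives $y(t,\cdot)\equiv0$.

Finally, the bound \eqref{two} is uniform over the multiple zeros in $\cQ'$.
It passes to limit points, whose order therefore exceeds $1$. So the set of
multiple zeros is closed in $Q$. By Theorem \ref{th1}, its points at times
with $y(t,\cdot)\not\equiv0$ are isolated and nondegenerate. \eop

\section{Proof of Proposition \ref{sharp}}\label{S6}

(i) Take a ball $B\Subset G$ with center $x_0$. Let $y_1,y_2$ be the
Dirichlet solutions with initial data $|x-x_0|^2$ and $1$, and put
$y=y_1-\delta y_2$. Both are continuous in $[0,T)\times G$. By (F1), $y_1>0$
on the compact set
$$
([0,T/2]\times\partial B)\cup(\{T/2\}\times\overline B).
$$
For small $\delta>0$, the same is true of $y$ with positive probability,
while $y(0,x_0)<0$. Consider the last time $t<T/2$ at which
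$\min_{\overline B}y(t,\cdot)\le0$. It is positive, and $y(t,\cdot)$ attains
the minimum value $0$ at an interior point. This zero has positive order, by
H\"older continuity. If its order were $1$, the blow-up in Step 1 of Section
\ref{S4} would give a nonzero nonnegative linear function, which is
impossible. So the zero is multiple.

(ii) Let $G$ be the unit ball, $A=\mathrm{Id}$, $a=0$ and $b=\frac12|c|^2$,
where the $c_i$ are the monomials of degree at most $2$. Write
$M=M_0+M_1\cdot x+M_2x\cdot x$ with $M_2$ symmetric. Let $u(\tau,z)$ be the
one dimensional caloric polynomial with $u(0,z)=z^m$. Solve
\begin{gather*}
d\Theta=4\Theta^2dt+dM_2,\qquad d\beta=4\Theta\beta\,dt+dM_1,\qquad
d\alpha=(2\tr\Theta+|\beta|^2)\,dt+dM_0,\\
\dot\lambda=4\Theta\lambda,\qquad\dot\mu=2\beta\cdot\lambda,\qquad
\dot\tau=|\lambda|^2,
\end{gather*}
with $\Theta=\beta=\alpha=\mu=0$, $|\lambda|=1$ and $\tau=-\tau_0$ at $t=0$.
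By It\^o's formula,
$$
y=e^{\alpha+\beta\cdot x+\Theta x\cdot x}\,u(\tau,\lambda\cdot x+\mu)
$$
solves \eqref{eq} until $(\Theta,\beta,\alpha,\lambda,\mu)$ leaves a large
ball. From that stopping time on, continue $y$ by solving the Dirichlet
problem. For small $\tau_0>0$, with probability close to one, $\tau$ reaches
$0$ before the stopping time and before $T$, at a moment when
$|\mu|<|\lambda|$. At this moment $y$ vanishes to order exactly $m$ on the
hyperplane $\lambda\cdot x+\mu=0$, which meets $G$. \eop

\section{Further comments}

We close with one extension and three questions which this paper does not
answer.

\begin{itemize}
\item {\bf Semilinear equations.} One may add to \eqref{eq} a deterministic
drift $f(t,x,y)$ which is uniformly Lipschitz in $y$ and vanishes at $y=0$.
Then $v$, and the difference in Lemma \ref{comp}, solve linear equations
with an additional bounded potential. The estimates of Section \ref{S2} are
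uniform in such potentials. So Theorem \ref{th1} and Theorem \ref{th2}(i)
hold with the same proofs.

\item {\bf Local solutions with finitely many Brownian motions.} Let $A$ be
only H\"older continuous and $c$ independent of time. We have excluded zeros
of infinite order under (S) for Dirichlet solutions, but for general
solutions only under (B). We do not know whether (S) suffices in general.

\item {\bf A single time independent coefficient.} For smooth equations, it
is natural to expect that (J$_3$) can be replaced by a condition on the Lie
brackets of $\dv(A\nabla)$ and the $c_i$. This would allow one Brownian
motion with a generic coefficient $c(x)$.

\item {\bf The best order for measurable coefficients.} Continuity of $A$
lowers the bound from $n+2$ to $2$. We do not know the optimal bound in
Theorem \ref{th2}(i).
\end{itemize}

\end{document}
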